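# SINGULAR SPACES, SEMIGROUP DECAY AND SPECTRAL GAPS FOR ACCRETIVE PSEUDODIFFERENTIAL OPERATORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study semiclassical pseudodifferential operators $P$ whose principal symbol has a non-negative real part, without assuming any structure on its zero set. To each undamped trajectory of the imaginary part we attach a singular space, extending the notion introduced by Hitrik and Pravda-Starov for quadratic forms. We compute the limit of $\|e^{-tP/h}\|$ as $h\to0$. We give a necessary and sufficient condition for the resolvent to be $O(1/h)$ along a line $\operatorname{Re}z=ch$ near a given energy. In particular, this bound forces the part of the undamped set that decays more slowly than $e^{-ct}$ to be a smooth symplectic manifold whose tangent spaces are the singular spaces. We also extend the classical a priori estimates with loss of one derivative to a class of principal symbols with values in a half-plane.

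## 1. Introduction

### 1.1. Miscellaneous facts about operators with double characteristics

Let $\mathbf P$ be a classical pseudodifferential operator on $\mathbb R^n$ with Weyl symbol $p_m+p_{m-1}+\cdots$. If $p_m$ has a double zero, the best estimate one can hope for is
$$\|u\|_{m-1}\le C_O\big(\|\mathbf Pu\|_0+\|u\|_{m-2}\big),\qquad u\in C_0^\infty(O),\quad O\Subset\mathbb R^n.\tag{1.1.1}$$
When $p_m$ takes its values in an angle of aperture less than $\pi$, the validity of (1.1.1) is decided by operators with polynomial symbols of degree two. This is due to Sjöstrand [22], Boutet de Monvel, Grigis and Helffer [2], and Hörmander [13]. The corresponding lower bound for real symbols is Melin's inequality [19].

The angle condition excludes symbols that fill a half-plane, such as that of the Kramers–Fokker–Planck operator. Hitrik and Pravda-Starov [10] studied this situation for a quadratic form $q$. We take $\operatorname{Re}q\ge0$, which is opposite to their sign convention. Put $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$, and define the Hamilton map $F$ by $q(X;Y)=\sigma(X,FY)$. They introduced the *singular space*
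$$S=\bigcap_{j\ge0}\operatorname{Ker}\big[\operatorname{Re}F(\operatorname{Im}F)^j\big]\cap\mathbb R^{2n}.\tag{1.1.2}$$
They described the smoothing and decay of $e^{-tq^w}$ when $S$ is symplectic, and the spectrum of $q^w$ when $q$ is elliptic on $S$. They also suggested that $S$ should be relevant to general operators with double characteristics.

Semiclassical results of this kind are known when the undamped set consists of finitely many critical points with suitably non-degenerate quadratic approximations. See [9], [8] for operators of Kramers–Fokker–Planck type, [11], [12] for partially elliptic approximations, and the recent work of Malkov [18]. Non-stationary trajectories have been treated for damped waves [23], in the construction of quasimodes [1], and in the related theory of resonances for symplectic normally hyperbolic trapped sets [6], [20], [4], [5]. In these works the geometry of the undamped or trapped set is prescribed in advance. Our purpose is to leave it arbitrary, and to determine which geometry a resolvent estimate requires.

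We consider
$$P=(p+hp_1)^w(x,hD),\qquad p=a+ib,\qquad a\ge0,\qquad 0<h\le1.$$
Here $a,b$ are smooth and real, $\partial^\alpha p$ is bounded for $|\alpha|\ge2$, and $p_1$ is bounded with all its derivatives. We take the closure of $P$ from $\mathcal S(\mathbb R^n)$. None of our results is affected by adding an operator of norm $o(h)$. Set
$$\varphi_t=\exp(tH_b),\qquad a_T=\int_0^Ta\circ\varphi_t\,dt.$$
The *undamped set* and its part of energy zero are
$$K=\{\rho:\ a(\varphi_t\rho)=0\text{ for all }t\in\mathbb R\},\qquad K_0=K\cap b^{-1}(0).$$
We shall use one of the following conditions at infinity, for some $T_0>0$:
$$\liminf_{X\to\infty}a_{T_0}(X)>0,\tag{1.1.3}$$
$$\liminf_{X\to\infty}\Big(a_{T_0}(X)+\frac{|b(X)|}{1+|\nabla b(X)|}\Big)>0.\tag{1.1.4}$$
The first makes $K$ compact, and the second makes $K_0$ compact. Both are unchanged if the flow is reversed, since $b\circ\varphi_t=b$ and $|\nabla b|\circ\varphi_t\asymp|\nabla b|$ for bounded $t$.

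Let $q_\rho(Y)=\frac12p''(\rho)Y\cdot Y$, with Hamilton map $F_\rho$. We define the *singular space at* $\rho\in K$ by
$$S_\rho=\{Y\in\mathbb R^{2n}:\ (\operatorname{Re}F_{\varphi_t\rho})\,d\varphi_t(\rho)Y=0\text{ for all }t\in\mathbb R\}.$$
At a stationary point $d\varphi_t=e^{2t\operatorname{Im}F_\rho}$, and we recover (1.1.2).

When $a_t(\rho)=0$, define the complex symplectic matrix $\kappa_t(\rho)$ by $\partial_t\kappa_t=-2iF_{\varphi_t\rho}\kappa_t$, $\kappa_0=1$, and put
$$m_t(\rho)=\exp\Big(-\int_0^t\operatorname{Re}p_1(\varphi_s\rho)\,ds\Big)\prod_{\mu\in\operatorname{Spec}(\overline{\kappa_t}^{\,-1}\kappa_t),\ |\mu|>1}|\mu|^{-1/4}.\tag{1.1.5}$$
Eigenvalues are always counted with multiplicity. We set $m_t(\rho)=0$ when $a_t(\rho)>0$. For a compact invariant set $J\subset K$, let
$$\gamma(J)=-\lim_{t\to+\infty}\frac1t\log\max_Jm_t,\qquad\gamma(\emptyset)=+\infty.$$
The limit exists because $m_t$ is submultiplicative along the flow (Section 2.2).

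### 1.2. Statement of the main results

Our first result is a dynamical form of Melin's inequality.

**Theorem 1.2.1.** *Assume (1.1.3). For every $t\ge T_0$,*
$$\lim_{h\to0}\|e^{-tP/h}\|=\max_{\mathbb R^{2n}}m_t.$$
*Moreover, $\gamma(K)$ is the supremum of the numbers $c$ for which $\|e^{-tP/h}\|\le Ce^{-ct}$ holds uniformly for $t\ge0$ and small $h$.*

We next look beyond this threshold. Call $c\in\mathbb R$ a *gap* if there are $C,\delta,h_0>0$ such that $P-ch-iE$ is invertible and
$$\|(P-ch-iE)^{-1}\|\le C/h,\qquad -\delta\le E\le\delta,\quad 0<h\le h_0.\tag{1.2.1}$$
Call $\rho\in K$ *regular* if $K$ is a smooth symplectic submanifold near $\rho$ and $T_\rho K=S_\rho$. The dimensions $0$ and $2n$ are allowed.

Let $J$ be a compact invariant set of regular points. By Lemma 2.4.1, the complexification of the symplectic orthogonal space $S_\rho^\sigma$ splits over $J$ as $\Lambda_\rho^+\oplus\Lambda_\rho^-$, where $\kappa_t$ expands $\Lambda^+$ and contracts $\Lambda^-$. Consider the finite-dimensional cocycles
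$$\mathcal C_k(t,\rho)=e^{-\int_0^t\operatorname{Re}p_1(\varphi_s\rho)ds}\,\big|\det\kappa_t|_{\Lambda_\rho^+}\big|^{-1/2}\,\operatorname{Sym}^k\big(\kappa_t|_{\Lambda_\rho^-}\big),\qquad k\ge0,$$
where the determinant is computed in any continuous Hermitian metric. A cocycle is *uniformly hyperbolic* if its bundle is the sum of two continuous invariant subbundles, one exponentially contracted and the other exponentially expanded. Either may be zero. The $k$-th *band* is the Sacker–Sell spectrum [21]
$$I_k(J)=\{c\in\mathbb R:\ e^{ct}\mathcal C_k\text{ is not uniformly hyperbolic over }J\}.$$

The following is our main result.

**Theorem 1.2.2.** *Assume (1.1.4). A real number $c$ is a gap if and only if $K_0$ is the disjoint union of two compact invariant sets $K'$ and $K''$, possibly empty, such that:*

*(i) $c<\gamma(K')$;*

*(ii) every point of $K''$ is regular;*

*(iii) $c\notin I_k(K'')$ for all $k\ge0$.*

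Thus the symplectic structure of the singular space, which is the standing hypothesis of [10], is forced by the resolvent estimate. So is the smoothness of $K$ near $K''$, although a priori $K$ may be any compact set.

**Corollary 1.2.3.** *Assume (1.1.3). The resolvent of $P$ is $O(1/h)$ on the whole line $\operatorname{Re}z=ch$ for arbitrarily large values of $c$ if and only if $K$ is finite and $S_\rho=\{0\}$ for all $\rho\in K$.*

The last condition says that $a_T\asymp\operatorname{dist}(\cdot,K)^2$ near a finite set $K$, for some $T$. This is the dynamical assumption of [8] and [18], which is therefore necessary for such bounds.

We finally fix the spectral parameter and absorb it into $p_1$. Let $\rho$ be a *double point*, that is, $p(\rho)=dp(\rho)=0$. Since $F_\rho$ preserves the complexification of $S_\rho$, the form $q_\rho$ induces a form $q'_\rho$ on the symplectic space $S_\rho^\sigma/(S_\rho\cap S_\rho^\sigma)$. The singular space of $q'_\rho$ is zero. Let $\tau(q_\rho)$ be the sum of the positive imaginary parts of the eigenvalues of its Hamilton map. For real $q_\rho$, this is Melin's $\operatorname{Tr}^+q_\rho$.

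Let $\mathcal L(\rho)$ be the set of polynomials of the form $\lim h_j^{-1}p(X_j+\sqrt{h_j}\,Y)$, with $X_j\to\rho$ and $h_j\to0$. We consider three conditions at $\rho$:

- **(M)** $\operatorname{Re}p_1(\rho)+\tau(q_\rho)>0$.
- **(G)** For some $T,C>0$, we have $|\nabla b|^2\le C(a_T+|b|)$ near $\rho$.
- **(L)** For some $C$, we have $\|v\|\le C\|(\ell^w+p_1(\rho))v\|$ for all $\ell\in\mathcal L(\rho)$ and $v\in\mathcal S$.

**Theorem 1.2.4.** *Consider either of the following estimates.*

*(a) The estimate $h\|u\|\le C\|Pu\|$, for $u\in\mathcal S$ and small $h$, assuming (1.1.4) and $db=0$ on $K_0$.*

*(b) The estimate (1.1.1), assuming that $\operatorname{Re}p_m\ge0$ and that $p_m^{-1}(0)\cap\{\xi\ne0\}$ contains no non-constant integral arc of $H_{\operatorname{Im}p_m}$. Here $p=p_m$ and $p_1=p_{m-1}$.*

*The estimate implies (L) at every double point. It holds if every double point satisfies either (M), or both (G) and (L). In particular, if (G) holds at all double points, then (L) is necessary and sufficient.*

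Condition (G) holds under the angle condition. It also holds when the double points form a manifold, of any symplectic rank, and $q_\rho$ is transversally elliptic on its singular space. In that case (L) just says that $q_\rho^w+p_1(\rho)$ is bounded below (Section 1.4). Condition (M) involves no non-degeneracy assumption.

Unlike Theorem 1.2.2, Theorem 1.2.4 is not a complete classification: it gives no sufficient condition at a point where (M) and (G) both fail.

### 1.3. Structure of the proof

We follow wave packets along the flow of $H_b$ for bounded times, as in Tataru [24], and pass to limits in the moving frame. These limits determine operator inequalities, by a localization argument of the kind used for limit operators [17]. Along an undamped trajectory the limit is a quadratic evolution. Its norm is given by a formula which goes back to Hörmander [14] and Viola [25], and its band decomposition is modelled on [5] and [15].

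The difficulty lies in the other limits, which come from trajectories with damping of size $h$ and which cannot be listed. The key point is an exact scaling law for them (Proposition 2.3.1): replacing $h$ by $h/\lambda$ gives a limit of norm $\theta^\lambda m_t(\rho)$. We prove it by taking tensor powers and rotating the variables, a device used by Lieb [16] for Gaussian kernels.

The inequality $\theta\le1$ gives Theorem 1.2.1. A gap, on the other hand, excludes an interval of values for these norms, and so rules out $0<\theta<1$ on $K''$. This is what makes $K$ smooth. A second rotation argument shows that it is symplectic.

### 1.4. Some examples

**1.4.1. Classical cases.** If $b=0$ and $p_1$ is real, Theorem 1.2.1 says that $h^{-1}\inf\operatorname{Spec}P$ tends to the minimum of $p_1+\operatorname{Tr}^+q_\rho$ on $a^{-1}(0)$. If $a=0$ near $b^{-1}(0)$, as for damped waves, every point of $K_0$ is regular, with $S_\rho=\mathbb R^{2n}$. There is then a single band, determined by the averages of $\operatorname{Re}p_1$.

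If $|b|\le Ca$, the inequality $|\nabla f|^2\le C'f$ for non-negative functions, applied to $Ca\pm b$, gives $|\nabla b|^2\lesssim a$. Hence $|H_ba|\lesssim a$, so $a_T\asymp a$ and (G) holds.

**1.4.2. Partially elliptic symbols.** Suppose that the double points form a manifold $\Sigma$ near $\rho$, and that
$$\{Y\in S_\rho:\ q_\rho(Y)=0\}=T_\rho\Sigma.\tag{1.4.1}$$
The kernel of $a_T''(\rho)$ is $S_\rho$, so $a_T''(\rho)Y\cdot Y+|\operatorname{Im}q_\rho(Y)|$ vanishes exactly on $T_\rho\Sigma$. Taylor expansion at the nearest point of $\Sigma$ gives $a_T+|b|\gtrsim\operatorname{dist}(\cdot,\Sigma)^2$ near $\rho$. This implies (G).

If $h_j^{-1}p(X_j+\sqrt{h_j}Y)$ converges, then $|p(X_j)|+|\nabla p(X_j)|^2=O(h_j)$. Thus $a_T(X_j)=O(h_j)$ and $\operatorname{dist}(X_j,\Sigma)=O(\sqrt{h_j})$. Consequently $\mathcal L(\rho)$ consists of the real translates of $q_\rho$. When $\Sigma$ is symplectic, (L) means that $-p_1(\rho)$ avoids the eigenvalues given by [10, Theorem 1.2.2] for the restriction of $q_\rho$ to $(T_\rho\Sigma)^\sigma$.

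For instance, on $\mathbb R^3_{x,y,s}$ take
$$p_2=\eta^2+y^2(\xi^2+\zeta^2)+i(y\xi-x\eta)\zeta.$$
The double points form the two manifolds $\{y=\eta=x=\xi=0\}$ and $\{y=\eta=\zeta=0\}$. Both satisfy (1.4.1), and the second is not symplectic. At the other characteristic points $H_b$ is not tangent to $\{y=\eta=0\}$. Theorem 1.2.4 therefore decides (1.1.1) for every choice of first order terms, although $p_2$ satisfies no angle condition.

**1.4.3. A symplectic singular space without higher gaps.** Let $p=|X'|^2+|X''|^4+i|X''|^2$ near $0$, where $X'\in\mathbb R^{2n'}$ and $n'<n$. Suppose that $p_1=0$ and that $a$ has a positive lower bound outside each neighborhood of $0$. Then $S_0=\{X'=0\}$ is symplectic and $q_0$ is elliptic on it. However $K=\{0\}$, so the origin is not regular. The gaps are exactly the numbers $c<n'$.

## 2. Quadratic models and their symplectic decomposition

### 2.1. Wave packets

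Symbols in the variable $Y=(y,\eta)$ are quantized with $h=1$. Let $\mathcal B^k$ be the space with norm $|v|_k^2=\sum_{|\alpha|\le k}\|Y^\alpha v\|^2$, where $Y^\alpha$ stands for a monomial in $y$ and $D_y$. Let $\mathcal T_X$ be the unitary operator, composed of a dilation and a phase space translation, for which
$$\mathcal T_X^{-1}f^w(x,hD)\mathcal T_X=f(X+\sqrt hY)^w.$$
Let $g$ be the normalized standard Gaussian, and put $g_X=\mathcal T_Xg$ and $Wu(X)=(2\pi h)^{-n/2}(u,g_X)$. Then $W$ is an isometry into $L^2(\mathbb R^{2n})$, and
$$|(\mathcal T_Xv,g_{X'})|\le C_k|v|_k\langle(X-X')/\sqrt h\rangle^{-k}.\tag{2.1.1}$$

**Lemma 2.1.1.** *Let $f(t,Y)=f_0+f_1+if_2$ be piecewise continuous in $t\in[0,T]$. Assume that $f_1\ge0$, that $f_2$ is real with $\nabla f_2(t,0)=0$, that $f_0$ and all its $Y$-derivatives are bounded, and that the $Y$-derivatives of order at least two of $f_1,f_2$ are bounded. Then the evolution $V(t,s)$, $s\le t$, of $\partial_t+f^w$ exists and is bounded on every $\mathcal B^k$, and*
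$$\int_s^Tf_1(t,0)\|V(t,s)v\|^2dt+\|V(T,s)v\|^2\int_s^Tf_1(t,0)\,dt\le C|v|_1^2.\tag{2.1.2}$$
*The constants depend only on $T$, $k$ and the assumed bounds. The adjoint of $V$ is the evolution of $\bar f$ with time reversed.*

*Proof.* Take $h=1$ in $W$ and put $\mathcal D(v)=\int f_1|Wv|^2$. If a symbol $e$ has bounded derivatives of order at least two, then $e^w-W^*eW$ is bounded, by the Calderón–Vaillancourt theorem. Since $|\nabla f_1|^2\le Cf_1$ and $|\nabla f_2|\le C|Y|$, we get
$$\operatorname{Re}(f^wv,v)\ge\mathcal D(v)-C\|v\|^2,\qquad\|(\nabla f)^wv\|^2\le C\mathcal D(v)+C|v|_1^2.$$
For $|\alpha|=k$, the commutator $[f^w,Y^\alpha]$ is a combination of terms $(\partial^{\alpha'}f)^wY^{\alpha''}$ with $|\alpha'|\ge1$ and $|\alpha'|+|\alpha''|=k$. A solution in $\mathcal S$ therefore satisfies
$$\sum_{|\alpha|=k}\big(\partial_t\|Y^\alpha v\|^2+2\mathcal D(Y^\alpha v)\big)\le C|v|_k^2+C\sum_{|\alpha|=k-1}\mathcal D(Y^\alpha v).$$
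Induction on $k$ and Gronwall's lemma bound $|v(t)|_k^2$ and $\int\mathcal D(Y^\alpha v)dt$, for $|\alpha|\le k$, by $C|v(s)|_k^2$. Now (2.1.2) follows from $f_1(t,0)\le2f_1(t,Y)+C|Y|^2$ and $\|v(T)\|\le C\|v(t)\|$.

For existence, multiply $f$ by a cutoff $\chi(\varepsilon Y)$. The resulting operators are bounded on each $\mathcal B^k$, and for fixed $f$ the estimates are uniform in $\varepsilon$, so we may pass to the limit. Uniqueness follows from the case $k=0$, and the last assertion by differentiating scalar products. ∎

Write $X_t=\varphi_tX$. For a suitable real function $\vartheta(t)$, the substitution $u=e^{i\vartheta(t)}\mathcal T_{X_t}v$ transforms $\partial_t+P/h$ into $\partial_t+f_{X,h}^w$, where
$$f_{X,h}=h^{-1}\big[p(X_t+\sqrt hY)-ib(X_t)-i\sqrt h\,\nabla b(X_t)\cdot Y\big]+p_1(X_t+\sqrt hY).$$
Lemma 2.1.1 applies to this symbol uniformly in $X$ and $h$, with $f_1(t,0)=a(X_t)/h$. Denote its evolution by $V_{X,h}$. We obtain the semigroup $U(t)=e^{-tP/h}$, which preserves $\mathcal S$ and satisfies
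$$U(t)\mathcal T_X=e^{i\vartheta(t)}\mathcal T_{X_t}V_{X,h}(t,0).$$
Its adjoint corresponds to the conjugate symbol. Taking the geometric mean of the bounds given by (2.1.1) and (2.1.2), we get for bounded $t$
$$|(U(t)g_X,g_{X'})|\le C_k\langle(X'-\varphi_tX)/\sqrt h\rangle^{-k}\big(1+a_t(X)/h\big)^{-1/4}.\tag{2.1.3}$$
Using the adjoint, we may replace $a_t(X)$ here by $a_t(\varphi_{-t}X')$. As $\varphi_t$ is bi-Lipschitz and preserves volume, $U(t)^*U(t)$ satisfies the hypothesis of the next lemma with $\Omega=\mathbb R^{2n}$.

**Lemma 2.1.2.** *Given $C_0,\varepsilon>0$, there are $R>0$ and a compact subset $\mathcal K$ of the unit ball of $L^2$ with the following property. Let $\Omega$ be measurable, let $B$ be bounded and selfadjoint, and assume that*
$$|(Bg_X,g_{X'})|\le C_0\langle(X-X')/\sqrt h\rangle^{-2n-3},\qquad X,X'\in\Omega.$$
*For every unit vector $w\in L^2(\Omega)$, there are $X$ with $\operatorname{dist}(X,\Omega)\le R\sqrt h$ and $v\in\mathcal K$ such that*
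$$(B\mathcal T_Xv,\mathcal T_Xv)\ge(BW^*w,W^*w)-\varepsilon.$$

*Proof.* By scaling, take $h=1$. Let $\chi$ be real, smooth and supported in the unit ball, with $\int\chi^2=1$. Put $\chi_Z(X)=R^{-n}\chi((X-Z)/R)$. Then $\int\chi_Z(X)\chi_Z(X')dZ=1+O(|X-X'|^2/R^2)$, and Schur's test gives
$$\int(BW^*\chi_Zw,W^*\chi_Zw)\,dZ=(BW^*w,W^*w)+O(C_0R^{-2}).$$
Since $\int\|\chi_Zw\|^2dZ=1$, for large $R$ some $Z$ satisfies the required inequality with $\mathcal T_Zv=W^*\chi_Zw/\|\chi_Zw\|$. This $v$ lies in the image of the unit ball under the compact operator $W^*1_{|X|\le R}$. ∎

### 2.2. Quadratic evolutions

For $Z\in\mathbb C^{2n}$, put $L_Z=\sigma(Z,\cdot)^w$ and $\beta(Z)=\sigma(Z,\bar Z)/2i$. We have $[L_Z,L_{Z'}]=-i\sigma(Z,Z')$. A complex Lagrangian space $\Lambda$ is *positive* if $\beta$ is positive definite on it. It is then the graph of a symmetric matrix $\Theta$ with $\operatorname{Im}\Theta>0$. The common kernel of the $L_Z$, $Z\in\Lambda$, is spanned by a normalized Gaussian $\psi_\Lambda$ proportional to $e^{i\Theta y\cdot y/2}$.

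The next lemma is essentially known. We include a proof covering time-dependent and degenerate forms.

**Lemma 2.2.1.** *Let $q_t$ be piecewise continuous quadratic forms with $\operatorname{Re}q_t\ge0$ and Hamilton maps $F_t$. Let $M_t=M(t,0)$ be the evolution of $\partial_t+q_t^w$, and let $\partial_t\kappa_t=-2iF_t\kappa_t$, $\kappa_0=1$.*

*(i) We have $M_tL_Z=L_{\kappa_tZ}M_t$ on $\mathcal S$, and $\partial_t\beta(\kappa_tZ)=2(\operatorname{Re}q_t)(\kappa_tZ;\overline{\kappa_tZ})\ge0$.*

*(ii) If $\Lambda$ is positive, then $M_t\psi_\Lambda=\omega\psi_{\kappa_t\Lambda}$, where $|\omega|=|\det\kappa_t|_\Lambda|^{-1/2}$ in $\beta$-orthonormal bases.*

*(iii) $\|M_t\|$ is the product of $|\mu|^{-1/4}$ over the eigenvalues $\mu$ of $\overline{\kappa_t}^{\,-1}\kappa_t$ with $|\mu|>1$.*

*(iv) Let $S(T)=\{Y\in\mathbb C^{2n}:(\operatorname{Re}F_t)\kappa_tY=0,\ 0\le t\le T\}$. Then $\|M_TL_Z\|\le C|Z|$ for $Z\in S(T)^\sigma$. The constant is locally uniform in continuous families with $\dim S(T)$ constant.*

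*Proof.* Assertion (i) follows by differentiation, using $[q^w,L_Z]=2iL_{FZ}$.

For (ii), let the columns of $\binom{G_t}{\Xi_t}$ be the images under $\kappa_t$ of a basis of $\Lambda$. Substitution shows that $(\det G_t)^{-1/2}\exp(i\Xi_tG_t^{-1}y\cdot y/2)$ solves the equation. Its squared norm is $\pi^{n/2}$ times the power $-1/2$ of the Gram determinant of these columns for $\beta$.

For (iii), replace $M_t$ by $M=M_te^{-\varepsilon(|y|^2+|D_y|^2)}$. Both sides of the formula converge as $\varepsilon\to0$. The operator $Q=M^*M$ is compact, non-negative and non-zero, with range in $\mathcal S$. It is itself a quadratic evolution, whose matrix $\tilde\kappa=\bar\kappa^{-1}\kappa$ strictly increases $\beta$. Hence $\tilde\kappa$ has no eigenvalue of modulus one. Backward iteration shows that its unstable space $\Lambda$ is a positive Lagrangian space.

Let $Qu=\|Q\|u$ with $u\ne0$. By (i), $Q$ preserves $\{L_Zu:Z\in\Lambda\}$, and every eigenvalue of $Q$ on this space has modulus greater than $\|Q\|$. The space is therefore zero, so $u$ is a multiple of $\psi_\Lambda$. Now (ii) gives $\|Q\|=|\det\tilde\kappa|_\Lambda|^{-1/2}$.

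For (iv), use the square root of $\operatorname{Re}q_t$ to write $\operatorname{Re}q_t=\sum_i\sigma(Z_i(t),\cdot)^2$ with real $Z_i(t)$. The map
$$L^2([0,T];\mathbb C^{2n})\ni(c_i)\longmapsto Z=\int_0^T\sum_ic_i(t)\kappa_t^{-1}Z_i(t)\,dt$$
has range $S(T)^\sigma$. For $w_t=M(T,t)^*w$, the energy identity gives $2\int\sum_i\|L_{Z_i(t)}w_t\|^2dt\le\|w\|^2$. By (i),
$$|(M_TL_Zv,w)|=\Big|\int_0^T\sum_ic_i(t)(M_tv,L_{Z_i(t)}w_t)\,dt\Big|\le\|(c_i)\|_{L^2}\|v\|\|w\|.$$
We conclude by choosing $(c_i)$ of least norm. This norm is at most $C|Z|$, locally uniformly when the rank is constant. ∎

When $a_T(\rho)=0$ and $t\le T$, let $M_t(\rho)$ be the evolution with symbol $q_{\varphi_t\rho}+p_1(\varphi_t\rho)$. By (iii),
$$\|M_t(\rho)\|=m_t(\rho).$$
Thus $m_t$ is submultiplicative. By (1.1.5), it is continuous on $\{a_t=0\}$ and lies between $e^{-Ct}$ and $e^{Ct}$ there. It is upper semicontinuous on $\mathbb R^{2n}$.

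Suppose that $c<\gamma(J)$. Choose $t_0$ and a compact neighborhood $\mathcal N$ of $J$ with $e^{ct_0}m_{t_0}\le1/2$ on $\mathcal N$. Submultiplicativity gives $\varepsilon>0$ such that
$$e^{ct}m_t(\rho)\le C_se^{-\varepsilon t}\quad\text{if }\varphi_r\rho\in\mathcal N\text{ for }s\le r\le t-s.\tag{2.2.1}$$

Finally, when $a_T(\rho)=0$ we have
$$a_T''(\rho)Y\cdot Y=2\int_0^T\operatorname{Re}q_{\varphi_t\rho}(d\varphi_tY)\,dt.\tag{2.2.2}$$
The differential equations for $\kappa_t$ and $d\varphi_t$ differ only by the term containing $\operatorname{Re}F$. Hence $S(T)$ is the complexification of $\operatorname{Ker}a_T''(\rho)$, and $\kappa_t=d\varphi_t$ on it. In particular, (i) gives
$$M_t(\rho)e^{iL_Z}=e^{iL_{d\varphi_tZ}}M_t(\rho),\qquad\rho\in K,\quad Z\in S_\rho.\tag{2.2.3}$$

### 2.3. Localizations and the scaling law

Let $h_j\to0$ and $X_j\to\rho$. The inclusion $\mathcal B^1\subset L^2$ is compact. By Lemma 2.1.1, we may therefore extract a subsequence along which the operators $V_{X_j,h_j/\lambda}(t,s)$ and their adjoints converge strongly, for all rational $\lambda>0$ and any given countable set of pairs $(t,s)$. We denote the limits by $V^\lambda(t,s)$ and call them *localizations at* $\rho$.

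**Proposition 2.3.1.** *Fix $t>0$ and write $V^\lambda=V^\lambda(t,0)$.*

*(i) If $a_t(X_j)/h_j\to\infty$, then $V^1=0$. This does not require $X_j$ to converge.*

*(ii) If $a_t(X_j)=0$ for all $j$, then $V^1=M_t(\rho)$.*

*(iii) If $a_t(\rho)=0$, there is $\theta\in[0,1]$ such that*
$$\|V^\lambda\|=\theta^\lambda m_t(\rho)\quad\text{for all rational }\lambda>0.$$
*If $a_t(X_j)=O(h_j)$, then $\theta>0$.*

*Proof.* Assertion (i) follows from (2.1.2). Assume now that $a_t(\rho)=0$. Taylor's formula gives
$$f_{X_j,h_j/\lambda}(s,Y)=\lambda c_j(s)+\sqrt\lambda\,l_j(s)\cdot Y+q_{\varphi_s\rho}(Y)+p_1(\varphi_s\rho)+e_j^\lambda(s,Y).\tag{2.3.1}$$
Here $c_j=a(\varphi_sX_j)/h_j$ and $l_j=\nabla a(\varphi_sX_j)/\sqrt{h_j}$, so that $|l_j|^2\le Cc_j$. The remainder and all its $Y$-derivatives are $o(1)\langle Y\rangle^3$, uniformly in $s\in[0,t]$. With $\varepsilon_j=\lambda a_t(X_j)/h_j$, Duhamel's formula yields
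$$\|(V_{X_j,h_j/\lambda}(t,0)-M_t(\rho))v\|\le C_v(\varepsilon_j+\sqrt{\varepsilon_j})+o(1),\qquad v\in\mathcal S.$$
This proves (ii). It also shows that $V^\lambda\ne0$ for small $\lambda$ if $a_t(X_j)=O(h_j)$.

The $k$-th tensor power of $V_{X_j,h_j/\lambda}$ is the evolution whose symbol is the sum of $k$ copies of (2.3.1), in variables $Y_1,\dots,Y_k$. Make an orthogonal change of these $k$ variables for which $Y_1'=(Y_1+\dots+Y_k)/\sqrt k$. It is implemented by a rotation of $\mathbb R^{nk}$. Apart from the remainders, the symbol becomes
$$k\lambda c_j+\sqrt{k\lambda}\,l_j\cdot Y_1'+\sum_{i=1}^k\big(q_{\varphi_s\rho}(Y_i')+p_1(\varphi_s\rho)\big).$$
Up to a remainder of the same type, this is the symbol generating $V_{X_j,h_j/(k\lambda)}\otimes M(\rho)^{\otimes(k-1)}$. Both evolutions are uniformly bounded on the spaces $\mathcal B^l$, so their difference tends strongly to zero by Duhamel's formula.

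Thus $(V^\lambda)^{\otimes k}$ is unitarily equivalent to $V^{k\lambda}\otimes M_t(\rho)^{\otimes(k-1)}$. Taking norms,
$$\frac{\|V^{k\lambda}\|}{m_t(\rho)}=\Big(\frac{\|V^\lambda\|}{m_t(\rho)}\Big)^k.$$
This gives the formula in (iii) with some $\theta\ge0$. Lemma 2.1.1 bounds $\|V^\lambda\|$ independently of $\lambda$, so $\theta\le1$. ∎

### 2.4. Decomposition of the model at regular points

Let $(A_k)_{k\in\mathbb Z}$ be a sequence of operators between Hilbert spaces, and define the shift $\mathcal A$ on square summable sequences by $(\mathcal Av)_{k+1}=A_kv_k$. We call $(A_k)$ *hyperbolic with constant* $C$ if $1-\mathcal A$ is invertible and $\|\mathcal A\|,\|(1-\mathcal A)^{-1}\|\le C$.

This is classically equivalent to the existence of an exponential dichotomy ([7, Section 7.6], [3]). That is, there are uniformly bounded projections $\Pi_k$ with $A_k\Pi_k=\Pi_{k+1}A_k$, such that $A_k$ maps $\operatorname{Ran}\Pi_k$ bijectively onto $\operatorname{Ran}\Pi_{k+1}$, and such that $A_{k+N,k}=A_{k+N-1}\cdots A_k$ is bounded by $C'e^{-\varepsilon N}$ on $\operatorname{Ker}\Pi_k$ and bounded below by $e^{\varepsilon N}/C'$ on $\operatorname{Ran}\Pi_k$. Given a bound for $\|\mathcal A\|$, the constants in the two descriptions control each other. For a continuous finite-dimensional cocycle over a compact set, uniform hyperbolicity amounts to hyperbolicity along all orbits with a common constant.

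Since the $\Pi_k$ are either all zero or all non-zero, for $N\ge N_0(C)$ we have
$$\text{either }\ \|A_{k+N,k}\|\le\tfrac12\text{ for all }k,\quad\text{or }\ \|A_{k+N,k}\|\ge2\text{ for all }k.\tag{2.4.1}$$
Decomposing $v$ by $\Pi_0$ and enlarging $N_0(C)$, we also have
$$8\|A_{N,0}v\|^2\le\|v\|^2+\|A_{2N,0}v\|^2.\tag{2.4.2}$$

In the rest of this section, $J$ is a compact invariant set of regular points.

**Lemma 2.4.1.** *There is an integer $T$ such that $\operatorname{Ker}a_T''(\rho)=S_\rho$ on $J$ and $a_T\gtrsim\operatorname{dist}(\cdot,K)^2$ near $J$. The cocycle $\kappa_t$ is uniformly hyperbolic on the complexification of $S^\sigma$. If $\Lambda^+$ and $\Lambda^-$ are its unstable and stable spaces, then $\Lambda^+$ and $\overline{\Lambda^-}$ are positive Lagrangian subspaces of this complexification.*

*Proof.* By (2.2.2), the kernel of the Hessian of $\int_{-T}^Ta\circ\varphi_t\,dt$ at $\rho\in J$ equals $S_\rho=T_\rho K$ for large $T$. Equality with the tangent space persists at nearby points of $K$. Compactness and invariance of $J$, followed by Taylor's formula, give the first assertion.

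The symplectic maps $\kappa_t$ preserve the complexified bundle $S$, hence also the complexified bundle $S^\sigma$. On the latter, Lemma 2.2.1(i) and compactness give $\beta(\kappa_TZ)-\beta(Z)\ge|Z|^2/C$. For the shift $\mathcal A$ defined by $\kappa_T$ along an orbit, summation yields
$$\|Z\|^2\le C\sum_k\big(\beta((\mathcal AZ)_k)-\beta(Z_k)\big)\le C'\|Z\|\,\|(1-\mathcal A)Z\|.$$
The form $\sigma$ identifies the transpose of $\mathcal A$ with $\mathcal A^{-1}$, so $1-\mathcal A^*$ is also bounded below. This proves hyperbolicity. Letting $t\to\mp\infty$ and using the invariance of $\sigma$ and the growth of $\beta$, we see that $\Lambda^\pm$ is isotropic and that $\pm\beta>0$ on it. ∎

**Proposition 2.4.2.** *The sequences $(e^cM_1(\varphi_k\rho))_{k\in\mathbb Z}$, $\rho\in J$, are hyperbolic with a common constant if and only if $c$ belongs to none of the bands $I_k(J)$.*

*Proof.* Choose uniformly bounded real symplectic coordinates adapted to $S_\rho^\sigma\oplus S_\rho$, and conjugate by the associated metaplectic operators. By (2.2.3) and the irreducibility of the phase space translations, $M_t(\rho)=M_t'\otimes M_t''$, where $M_t''$ is a unitary metaplectic operator for $d\varphi_t|_{S_\rho}$. Unitary factors, including scalar phases, can be removed along each orbit by a unitary conjugation. So it suffices to study $M'$. Apart from the factor $\exp(-\int p_1)$, it satisfies (i) and (ii) of Lemma 2.2.1 for the restriction of $\kappa_t$. By (iv), $(M_T')^*:L^2\to\mathcal B^1$ is uniformly bounded.

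Put $\psi=\psi_{\Lambda^+}$ and $\psi^*=\psi_{\overline{\Lambda^-}}$, and define
$$\mathcal H_k=\operatorname{span}\{L_{Z_1}\cdots L_{Z_k}\psi:Z_i\in\Lambda^-\},\qquad\mathcal H_k^*=\operatorname{span}\{L_{\bar Z_1'}\cdots L_{\bar Z_k'}\psi^*:Z_i'\in\Lambda^+\}.$$
These families of spaces are invariant under $M'$ and $(M')^*$ respectively. The commutation relations give
$$(L_{Z_1}\cdots L_{Z_k}\psi,\ L_{\bar Z_1'}\cdots L_{\bar Z_l'}\psi^*)=\delta_{kl}(-i)^k(\psi,\psi^*)\sum_{\pi\in\mathfrak S_k}\prod_{r=1}^k\sigma(Z_r',Z_{\pi(r)}).$$
The Gaussian integral $(\psi,\psi^*)$ is non-zero, and $\sigma$ puts $\Lambda^+$ and $\Lambda^-$ in duality. Hence $\mathcal H_k\simeq\operatorname{Sym}^k\Lambda^-$, and for each $l$ we have an invariant decomposition
$$L^2=\mathcal H_0\oplus\dots\oplus\mathcal H_{l-1}\oplus\mathcal R_l,\qquad\mathcal R_l=(\mathcal H_0^*+\dots+\mathcal H_{l-1}^*)^\perp.$$
For fixed $l$, the isomorphisms and projections are uniformly bounded over $J$, by compactness. By Lemma 2.2.1, $M'$ acts on $\mathcal H_k$ as $\mathcal C_k$, up to a phase.

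Counting dimensions, we see that $\mathcal R_l^\perp$ consists of the products of $\psi^*$ with all polynomials of degree less than $l$. By Hermite expansion, the distance from $w\in\mathcal B^1$ to this space is at most $Cl^{-1/2}|w|_1$. Thus $\|M_T'|_{\mathcal R_l}\|\le Cl^{-1/2}$, and $e^{ct}M_t'$ is uniformly exponentially contracting on $\mathcal R_l$ for all large $l$. For each such $l$, the sequences are therefore hyperbolic with a common constant exactly when $e^{ct}\mathcal C_0,\dots,e^{ct}\mathcal C_{l-1}$ are uniformly hyperbolic. ∎

## 3. Proofs of the main results

### 3.1. Norm and large time behavior of the semigroup

In this section we prove Theorem 1.2.1. We claim that
$$\limsup_{h\to0}\|U(t)W^*1_\Omega\|\le\max_\Omega m_t\tag{3.1.1}$$
if $\Omega$ is compact, and also for $\Omega=\mathbb R^{2n}$ if (1.1.3) holds and $t\ge T_0$.

Let $r$ be the left-hand side, and let $0<\varepsilon<r^2$. Lemma 2.1.2, applied to $U(t)^*U(t)$, gives $h_j\to0$, points $X_j$ at distance $o(1)$ from $\Omega$, and vectors $v_j\to v$ in the unit ball, such that
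$$\|V_{X_j,h_j}(t,0)v_j\|^2\ge r^2-\varepsilon.$$
By Proposition 2.3.1(i), $a_t(X_j)=O(h_j)$. In both cases $X_j$ is therefore bounded, and we may assume that $X_j\to\rho\in\Omega$, with $a_t(\rho)=0$. Proposition 2.3.1(iii) gives $r^2-\varepsilon\le m_t(\rho)^2$, which proves (3.1.1).

Conversely, Proposition 2.3.1(ii) with $X_j=\rho$ gives $\liminf\|U(t)\|\ge m_t(\rho)$. This establishes the limit. It also shows that no uniform decay rate exceeds $\gamma(K)$.

Let $c<\gamma(K)$. The sets $\{X:a(\varphi_rX)=0,\ |r|\le s\}$ are compact for $s\ge T_0$ and decrease to $K$. Hence (2.2.1) gives $e^{ct}\max m_t<1$ for some $t\ge T_0$. For this $t$ and small $h$ we have $\|U(t)\|\le e^{-ct}$, and the semigroup property completes the proof. ∎

### 3.2. Concentration of quasimodes

Consider a sequence $h=h_j\to0$ and unit vectors $u_j\in\mathcal S$ such that
$$\|(P-z_j)u_j\|=o(h_j),\qquad z_j=ch_j+iE_j,\quad E_j\in\mathbb R.\tag{3.2.1}$$
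Integrating in time gives, for bounded $t\ge0$,
$$e^{tz_j/h_j}U(t)u_j=u_j+o(1).\tag{3.2.2}$$
After extraction, $|Wu_j|^2dX$ converges vaguely to a measure $\mu$. This is the usual semiclassical defect measure [26, Chapter 5].

**Lemma 3.2.1.** *(i) For all $T,\varepsilon>0$ there is $R$ such that, for large $j$, the norm of $Wu_j$ is at most $\varepsilon$ outside the set where*
$$a_T(\varphi_{-T}X)\le Rh_j,\qquad|p(X)-z_j|\le R\big(h_j+\sqrt{h_j}\,|\nabla b(X)|\big).\tag{3.2.3}$$

*(ii) For every compact set $G$ and every $t>0$, we have $\mu(G)^{1/2}\le e^{ct}\max_{\varphi_{-t}G}m_t$.*

*(iii) Assume (1.1.4) and $E_j\to0$. Then $\mu$ is a probability measure carried by the compact set*
$$\Gamma=\{X:p(\varphi_tX)=0\text{ for all }t\le0\}.$$
*If $J\subset K$ is compact and invariant with $c<\gamma(J)$, then the set of points whose backward trajectory tends to $J$ has measure zero.*

*Proof.* By (3.2.2), the adjoint form of (2.1.3) and Schur's test, the norm of $Wu_j$ on the set where the first inequality in (3.2.3) fails is $O(R^{-1/4})+o(1)$. Next, Taylor's formula gives
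$$(P-z)^*g_X=\overline{(p(X)-z)}\,g_X+\big(h+\sqrt h|\nabla p(X)|\big)\mathcal T_Xr_X,$$
with $r_X$ bounded in $\mathcal S$. By (2.1.1) and Schur's test, the functions
$$(p-z_j)\big(h_j+\sqrt{h_j}|\nabla p|\big)^{-1}Wu_j$$
are bounded in $L^2$. This gives (i) with $\nabla p$ in place of $\nabla b$. The contribution of $\nabla a$ is absorbed, after enlarging $R$, because $|\nabla a|^2\le Ca\le C'(|p-z_j|+h_j)$.

For (ii), let $\Omega$ be a compact neighborhood of $\varphi_{-t}G$. By (3.2.2) and (2.1.3), on a neighborhood of $G$ we have
$$Wu_j=e^{tz_j/h_j}WU(t)W^*1_\Omega Wu_j+o(1)$$
in $L^2$. Apply (3.1.1), and shrink $\Omega$ using the upper semicontinuity of $m_t$.

Under the assumptions of (iii), the set $\Gamma$ is bounded, and so are the sets (3.2.3) with $T=T_0$, uniformly for large $j$. The first assertion then follows from (i). For the second, take $\mathcal N$ as in (2.2.1), apply (ii) to $G=\{X\in\Gamma:\varphi_{-r}X\in\mathcal N\text{ for }r\ge s\}$, and let $t\to\infty$. ∎

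Since $\Gamma$ is compact and backward invariant, every backward trajectory in $\Gamma$ has a connected limit set contained in $K_0$.

### 3.3. Existence of gaps

We prove that conditions (i)–(iii) of Theorem 1.2.2 are sufficient. Suppose that they hold and that $c$ is not a gap. Then (3.2.1) holds with $E_j\to0$, either for $P$ or for $P^*$. Passing to $P^*$ reverses the flow and replaces the model evolutions by their adjoints, which preserves their norms and their hyperbolicity. So it is enough to treat $P$.

A backward trajectory in $\Gamma$ tends either to $K'$ or to $K''$. In the second case it lies in $K''$, because $\{a_T=0\}=K$ near $K''$ by Lemma 2.4.1. Lemma 3.2.1(iii) thus shows that $\mu$ is carried by $K''$. Choose neighborhoods $\Omega_j$ shrinking to $K''$ such that $\|1_{\Omega_j}Wu_j\|\to1$.

By Proposition 2.4.2, we can fix $N\ge T$ such that (2.4.2) holds for all the sequences $(e^cM_1(\varphi_k\rho))$ with $\rho\in K''$. Set
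$$B=8e^{2cN}U(N)^*U(N)-1-e^{4cN}U(2N)^*U(2N).$$
By (3.2.2), $(Bu_j,u_j)\to6$. After extraction, Lemma 2.1.2 gives $X_j\to\rho\in K''$ and $v_j\to v$ such that
$$8e^{2cN}\|V_{X_j,h_j}(N,0)v_j\|^2\ge5+\|v_j\|^2+e^{4cN}\|V_{X_j,h_j}(2N,0)v_j\|^2.$$
Proposition 2.3.1(i) implies $a_N(X_j)=O(h_j)$, so $\operatorname{dist}(X_j,K)=O(\sqrt{h_j})$. We may then move $X_j$ into $K$, since this changes $v_j$ by a bounded phase space translation and preserves compactness. By Proposition 2.3.1(ii), the limit of the last inequality contradicts (2.4.2). ∎

### 3.4. The geometry forced by a gap

We now assume (1.2.1) and prove the necessity in Theorem 1.2.2.

**Proposition 3.4.1.** *For every localization $V$ at a point $\rho$ with $|b(\rho)|<\delta/2$, the sequence $(e^cV(k+1,k))_{k\in\mathbb Z}$ is hyperbolic, with a constant independent of $V$ and $\rho$.*

*Proof.* Let $V$ be the limit of $V_j=V_{X_j,h_j}$, and let $(v_k)$ be a finitely supported sequence in $\mathcal S$. Put $d_k=v_k-e^cV_j(k,k-1)v_{k-1}$ and
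$$v(t)=e^{c(t-k)}V_j(t,k)\big(v_k-(k+1-t)d_k\big),\qquad k\le t\le k+1.$$
This function is continuous, has compact support, and is bounded in $\mathcal S$ uniformly in $j$. On $[k,k+1]$ it satisfies
$$(\partial_t+f_{X_j,h_j}^w-c)v=e^{c(t-k)}V_j(t,k)d_k,\qquad\|v_{k+1}\|\le C\big(\|v(t)\|+\|d_k\|+\|d_{k+1}\|\big).$$
Let $u(t)=e^{i\vartheta(t)}\mathcal T_{\varphi_tX_j}v(t)$ and $w=(\partial_t+P/h_j-c)u$. With the norms of $u,w$ taken in $L^2(\mathbb R^{1+n})$, we get
$$\|w\|^2\le C\sum\|d_k\|^2,\qquad\sum\|v_k\|^2\le C\|u\|^2+C\sum\|d_k\|^2.\tag{3.4.1}$$

Taylor's formula gives $\|(P-p(\varphi_tX_j))u(t)\|=O(\sqrt{h_j})$. By (2.1.2), $\int a(\varphi_tX_j)\|u(t)\|^2dt=O(h_j)$, and $a(\varphi_tX_j)$ is bounded on the support of $u$. Hence
$$\|(h_j\partial_t+ib(X_j))u\|\to0.$$
Take the Fourier transform in $t$, with dual variable $\omega$. The part of $\hat u$ where $|h_j\omega|>\delta$ tends to zero, and (1.2.1) applies to the rest. So $\|u\|\le C\|w\|+o(1)$. Letting $j\to\infty$ in (3.4.1), we obtain
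$$\sum\|v_k\|^2\le C\sum\|v_k-e^cV(k,k-1)v_{k-1}\|^2,$$
with $C$ independent of $(v_k)$ and of the localization. Thus $1-\mathcal A$ is bounded below. The same argument for $P^*$ bounds $1-\mathcal A^*$ below. ∎

Fix $N$ such that (2.4.1) holds for all sequences with this constant. For $\rho\in K_0$, the constant sequence $X_j=\rho$ gives the localization $M(\rho)$. Therefore $K_0$ is the disjoint union of
$$K'=\{\rho\in K_0:e^{cN}m_N(\rho)\le\tfrac12\},\qquad K''=\{\rho\in K_0:e^{cN}m_N(\rho)\ge2\}.$$
These sets are compact, and they are invariant because trajectories are connected. Submultiplicativity gives $c<\gamma(K')$. Once the points of $K''$ are known to be regular, condition (iii) follows from Propositions 3.4.1 and 2.4.2. Fix $\rho\in K''$.

*Step 1. The zero set of $a_N$ is a manifold near $\rho$, with tangent space $\operatorname{Ker}a_N''(\rho)$.*

By the Morse lemma with parameters, there are smooth coordinates $(s,w)$ centered at $\rho$ in which
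$$a_N=|s|^2+e(w),\qquad e\ge0,\quad e(0)=0,\quad e''(0)=0.$$
We must show that $e$ vanishes near $0$. Otherwise, choose $w_j\to0$ with $e(w_j)>0$, and put
$$X_j=(0,w_j),\qquad h_j=e(w_j).$$
Locally uniformly in $\zeta$,
$$h_j^{-1}e(w_j+\sqrt{h_j}\,\zeta)=1+h_j^{-1/2}\nabla e(w_j)\cdot\zeta+o(1).$$
As $e\ge0$, the linear term must tend to zero. In the original coordinates this gives
$$\liminf_{j\to\infty}h_j^{-1}a_N(X_j+\sqrt{h_j}\,Y)\ge1\quad\text{for every }Y.$$

Let $V^\lambda$ be localizations associated with $(X_j,h_j)$. Apply (2.1.3) with $h=h_j/\lambda$ at the points $X_j+\sqrt hY$ and $\varphi_NX_j+\sqrt hY'$. In the limit, with wave packets of unit scale,
$$|(V^\lambda(N,0)g_Y,g_{Y'})|\le C_k\lambda^{-1/4}\langle Y'-d\varphi_N(\rho)Y\rangle^{-k}.$$
Hence $\|V^\lambda(N,0)\|\to0$ as $\lambda\to\infty$. Since also $a_N(X_j)=h_j$, Proposition 2.3.1 gives
$$e^{cN}\|V^\lambda(N,0)\|=\theta^\lambda e^{cN}m_N(\rho),\qquad0<\theta<1.$$
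For some rational $\lambda>0$ this number lies in $(\frac12,2)$, contrary to (2.4.1).

*Step 2. This manifold coincides with $K$ near $\rho$, and $T_\rho K=S_\rho$.*

Let $X$ be close to $\rho$, with $a_N(X)=0$. Then $|b(X)|<\delta/2$ and $e^{cN}m_N(X)>1/2$. A localization with $X_j=X$ therefore satisfies the second alternative in (2.4.1), so $V(k+N,k)\ne0$ for all $k$. By Proposition 2.3.1(i), $a_N(\varphi_kX)=0$ for all $k$. Thus $X\in K$.

Since each $a\circ\varphi_t$ vanishes to second order on $K$, we have
$$T_\rho K\subset S_\rho\subset\operatorname{Ker}a_N''(\rho)=T_\rho K.$$

*Step 3. The space $S_\rho$ is symplectic.*

Suppose that $0\ne Z\in S_\rho\cap S_\rho^\sigma$. The operator $L_Z$ is selfadjoint with purely continuous spectrum. Write $M=M_N(\rho)$ and consider the non-increasing function
$$\nu(r)=\|M1_{[r,\infty)}(L_Z)\|/\|M\|,\qquad r\ge0.$$
By (2.2.3), $M^*M$ commutes with the spectral projections of $L_Z$. The reflection $y\mapsto-y$ commutes with $M$ and changes the sign of $L_Z$. Hence $\nu(0)=1$. Strong convergence of the projections then gives $\nu(r)\to1$ as $r\to0$. Since $Z$ is $\sigma$-orthogonal to $\operatorname{Ker}a_N''(\rho)$, Lemma 2.2.1(iv) gives $\nu(r)\le C/r$.

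We claim that $\nu$ is continuous. For $r,s>0$ put $R=(r^2+s^2)^{1/2}$ and
$$\tilde L=R^{-1}(rL_Z\otimes1+s\,1\otimes L_Z).$$
Then $1_{[r,\infty)}(L_Z)\otimes1_{[s,\infty)}(L_Z)\le1_{[R,\infty)}(\tilde L)$. A rotation mixing the two factors conjugates $\tilde L$ to $L_Z\otimes1$ and commutes with $M\otimes M$. Therefore
$$\nu(r)\nu(s)\le\nu\big(\sqrt{r^2+s^2}\big)\le\nu(r).$$
Since $\nu(s)\to1$ as $s\to0$, the function $r\mapsto\nu(\sqrt r)$ is uniformly continuous, which proves the claim.

We can thus choose $r$ with $e^{cN}m_N(\rho)\nu(r)=1$. By (2.2.3), the ranges of the projections $1_{[r,\infty)}(L_{d\varphi_kZ})$ and their orthogonal complements are invariant under the sequence $(e^cM_1(\varphi_k\rho))$. Its restriction to these ranges is therefore hyperbolic with the same constant. This contradicts (2.4.1).

The point $\rho$ is regular, and Theorem 1.2.2 is proved. ∎

*Proof of Corollary 1.2.3.* Apply Theorem 1.2.2 to $P-iE$ for every real $E$. Since $m_t\ge e^{-Ct}$ on $K$, the set $K'$ is empty when $c>C$. So every point of $K$ is regular, and $K$ is a compact symplectic submanifold of $\mathbb R^{2n}$ without boundary. The form $\sigma$ is exact, so Stokes' formula excludes components of positive dimension. Hence $K$ is finite and $S_\rho=T_\rho K=\{0\}$.

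Conversely, under these conditions the bands $I_k(K)$ are finite sets. Let $c$ lie outside their countable union. If the bound failed, there would be a sequence (3.2.1) for $P$ or $P^*$. By Lemma 3.2.1(i) and (1.1.3), $E_j$ would be bounded. This contradicts Theorem 1.2.2 at a limiting energy. ∎

### 3.5. Estimates with loss of one derivative

In this section we prove Theorem 1.2.4. Let $\ell\in\mathcal L(\rho)$ be defined by $(X_j,h_j)$. For $v\in\mathcal S$,
$$h_j^{-1}\|P\mathcal T_{X_j}v\|\to\|(\ell^w+p_1(\rho))v\|.$$
This proves that (L) is necessary in case (a). In case (b), we use the same functions, cut off near the base point of $\rho$. Indeed, $h^m\mathbf P$ has semiclassical symbol $p_m+hp_{m-1}+O(h^2)$ on compact subsets of $\{\xi\ne0\}$.

Sufficiency rests on the following local statement, which needs no condition at infinity.

**Proposition 3.5.1.** *Let $\rho$ be a double point satisfying (M), or both (G) and (L). There is no sequence of unit vectors with $\|Pu_j\|=o(h_j)$ whose defect measure is $\delta_\rho$.*

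*Proof.* We first show that
$$\gamma(\{\rho\})=\operatorname{Re}p_1(\rho)+\tau(q_\rho).\tag{3.5.1}$$
The symplectic matrix $\overline{\kappa_t}^{\,-1}\kappa_t$ is the identity on the complexification of $S_\rho$. By duality, it also induces the identity on the complexification of $\mathbb R^{2n}/S_\rho^\sigma$. Its eigenvalues other than $1$ thus come from $S_\rho^\sigma/(S_\rho\cap S_\rho^\sigma)$, and Lemma 2.2.1(iii) gives $\|e^{-tq_\rho^w}\|=\|e^{-t(q_\rho')^w}\|$.

For a form with zero singular space, [10, Proposition 3.1.1 and Section 3.2] shows that the exponential decay rate of this norm is the least real part of the spectrum, which is here $\tau(q_\rho)$. This proves (3.5.1). Under (M), we get $m_t(\rho)<1$ for some $t$, and Lemma 3.2.1(ii) excludes $\mu=\delta_\rho$.

Assume now (G) and (L), and suppose that such a sequence exists. Near $\rho$, condition (G) remains true with $a_T\circ\varphi_{-T}$ in place of $a_T$. Together with (3.2.3), it shows that for each $\varepsilon>0$ there are sets $\Omega_j$ shrinking to $\rho$ such that, for large $j$,
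$$|p|+|\nabla p|^2\le C_\varepsilon h_j\ \text{ on }\Omega_j,\qquad\|(1-1_{\Omega_j})Wu_j\|\le\varepsilon.$$
On $\Omega_j$ we have $|\varphi_tX-X|=O(\sqrt{h_j})$ for $0\le t\le1$. By (2.1.3), Lemma 2.1.2 therefore applies on $\Omega_j$ to
$$B=\eta^2-\int_0^1(U(t)-1)^*(U(t)-1)\,dt,$$
where $\eta>0$ is small. By (3.2.2), $(Bu_j,u_j)\to\eta^2$. Taking $\varepsilon\ll\eta^2$, we find $X_j\to\rho$ and $v_j\to v$ with
$$|p(X_j)|+|\nabla p(X_j)|^2=O(h_j),\qquad(B\mathcal T_{X_j}v_j,\mathcal T_{X_j}v_j)\ge\eta^2/2.$$

After extraction, $(X_j,h_j)$ defines some $\ell\in\mathcal L(\rho)$, and $\operatorname{Re}\ell\ge0$. Put $Q=\ell^w+p_1(\rho)$. By Duhamel's formula, $\mathcal T_{X_j}^{-1}U(t)\mathcal T_{X_j}\to e^{-tQ}$ strongly. Hence
$$\int_0^1\|e^{-tQ}v-v\|^2dt<\eta^2\|v\|^2.$$
The vector $w=2\int_0^1(1-t)e^{-tQ}v\,dt$ lies in the domain of $Q$ and satisfies
$$\|w-v\|\le2\eta\|v\|,\qquad\|Qw\|=2\Big\|\int_0^1(v-e^{-tQ}v)\,dt\Big\|\le2\eta\|v\|.$$
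Since $\mathcal S$ is a core for $Q$, this contradicts (L) when $\eta$ is small. ∎

It is now enough to produce quasimodes whose defect measure $\mu$ is non-zero and carried by double points. Indeed, for $\chi\in C_0^\infty$ we then have
$$h_j^{-2}\|[P,\chi^w]u_j\|^2\to\int|\{p,\chi\}|^2d\mu=0,$$
so $P\chi^wu_j=o(h_j)$. Let $\chi$ shrink to a point $\rho\in\operatorname{supp}\mu$, and normalize. A diagonal argument gives a sequence excluded by Proposition 3.5.1.

*Case (a).* If the estimate fails, Lemma 3.2.1 gives a probability measure $\mu$ on $\Gamma$. Let $J$ be the compact set of points of $K_0$ at which (G) fails. They satisfy (M), so $\gamma(J)>0$ by (3.5.1), compactness and submultiplicativity.

A non-constant backward trajectory in $\Gamma$ cannot accumulate at a point satisfying (G). Indeed, along it $a_T=b=0$ at large negative times, while $\nabla b\ne0$. Such a trajectory therefore tends to $J$. By Lemma 3.2.1(iii), $\mu$ is carried by double points, as required.

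*Case (b).* Suppose that (1.1.1) fails on $O$. Let $\Delta_k$, $k\ge0$, be the orthogonal dyadic frequency projections, and put
$$r_k=4^{k(m-1)}\|\Delta_ku\|^2,\qquad s_k=\|\Delta_k\mathbf Pu\|^2+4^{-k}r_k.$$
For each $\varepsilon>0$ there is a non-zero $u\in C_0^\infty(O)$ with $\sum s_k\le\varepsilon\sum r_k$. Summation over $k$ shows that, for some $k$ with $r_k>0$,
$$\sum_l2^{-|k-l|}(r_l+\varepsilon^{-1}s_l)\le6r_k.$$
Set $h=2^{-k}$, so that $h^2\le6\varepsilon$, and normalize $u$ by $\|\Delta_ku\|=1$. Then
$$\|\Delta_lu\|\le C2^{C|k-l|},\qquad h^{m-1}\|\Delta_l\mathbf Pu\|\le C\sqrt\varepsilon\,2^{|k-l|/2}.$$

Let $\varepsilon\to0$. We obtain an $h$-tempered sequence which is microlocally bounded in $L^2$ on $\{\xi\ne0\}$ and satisfies $h^m\mathbf Pu=o(h)$ there. A subsequence has a defect measure $\mu$ on $\{\xi\ne0\}$, carried by $p_m^{-1}(0)$. This measure is non-zero, because $\|\Delta_ku\|=1$ and the supports stay in $O$.

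For real $\chi\in C_0^\infty(\{\xi\ne0\})$, we have $\operatorname{Re}(\chi^wh^{m-1}\mathbf Pu,\chi^wu)\to0$. Commuting $\chi^w$ with $\mathbf P$ and using the sharp Gårding inequality, we get
$$\int H_b(\chi^2)\,d\mu\ge-C\int\chi^2d\mu,$$
with $C$ uniform for supports in a fixed compact set. Applying this to $\chi\circ\varphi_t$ shows that $\operatorname{supp}\mu$ is locally invariant under the backward flow. By the hypothesis on integral arcs, it consists of double points.

The cutoff argument above now applies to the semiclassical operator with symbol $\chi_0(p_m+hp_{m-1})$, where $0\le\chi_0\in C_0^\infty(\{\xi\ne0\})$ equals $1$ near a point of $\operatorname{supp}\mu$. Conditions (M), (G) and (L) are local, so Proposition 3.5.1 gives a contradiction. This ends the proof of Theorem 1.2.4. ∎

## References

[1] V. Arnaiz, *Construction of quasimodes for non-selfadjoint operators via propagation of Hagedorn wave-packets*, arXiv:2010.14967.

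[2] L. Boutet de Monvel, A. Grigis, B. Helffer, *Parametrixes d'opérateurs pseudo-différentiels à caractéristiques multiples*, Astérisque **34–35** (1976).

[3] C. Chicone, Y. Latushkin, *Evolution semigroups in dynamical systems and differential equations*, Amer. Math. Soc. (1999).

[4] S. Dyatlov, *Resonance projectors and asymptotics for r-normally hyperbolic trapped sets*, J. Amer. Math. Soc. **28** (2015).

[5] F. Faure, M. Tsujii, *Micro-local analysis of contact Anosov flows and band structure of the Ruelle spectrum*, arXiv:2102.11196.

[6] C. Gérard, J. Sjöstrand, *Résonances en limite semiclassique et exposants de Lyapunov*, Comm. Math. Phys. **116** (1988).

[7] D. Henry, *Geometric theory of semilinear parabolic equations*, Lecture Notes in Math. **840**, Springer (1981).

[8] F. Hérau, M. Hitrik, J. Sjöstrand, *Tunnel effect for Kramers–Fokker–Planck type operators*, Ann. Henri Poincaré **9** (2008).

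[9] F. Hérau, J. Sjöstrand, C. Stolk, *Semiclassical analysis for the Kramers–Fokker–Planck equation*, Comm. PDE **30** (2005).

[10] M. Hitrik, K. Pravda-Starov, *Spectra and semigroup smoothing for non-elliptic quadratic operators*, Math. Ann. **344** (2009), arXiv:0712.0819.

[11] M. Hitrik, K. Pravda-Starov, *Semiclassical hypoelliptic estimates for non-selfadjoint operators with double characteristics*, Comm. PDE **35** (2010).

[12] M. Hitrik, K. Pravda-Starov, *Eigenvalues and subelliptic estimates for non-selfadjoint semiclassical operators with double characteristics*, Ann. Inst. Fourier **63** (2013).

[13] L. Hörmander, *A class of hypoelliptic pseudodifferential operators with double characteristics*, Math. Ann. **217** (1975).

[14] L. Hörmander, *$L^2$ estimates for Fourier integral operators with complex phase*, Ark. Mat. **21** (1983).

[15] C. Lasser, R. Schubert, S. Troppmann, *Non-Hermitian propagation of Hagedorn wavepackets*, J. Math. Phys. **59** (2018).

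[16] E. H. Lieb, *Gaussian kernels have only Gaussian maximizers*, Invent. Math. **102** (1990).

[17] M. Lindner, M. Seidel, *An affirmative answer to a core issue on limit operators*, J. Funct. Anal. **267** (2014).

[18] S. Malkov, *Harmonic approximation and resolvent estimates for semiclassical non-self-adjoint operators*, arXiv:2601.17643.

[19] A. Melin, *Lower bounds for pseudo-differential operators*, Ark. Mat. **9** (1971).

[20] S. Nonnenmacher, M. Zworski, *Decay of correlations for normally hyperbolic trapping*, Invent. Math. **200** (2015).

[21] R. J. Sacker, G. R. Sell, *A spectral theory for linear differential systems*, J. Differential Equations **27** (1978).

[22] J. Sjöstrand, *Parametrices for pseudodifferential operators with multiple characteristics*, Ark. Mat. **12** (1974).

[23] J. Sjöstrand, *Asymptotic distribution of eigenfrequencies for damped wave equations*, Publ. RIMS **36** (2000).

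[24] D. Tataru, *Phase space transforms and microlocal analysis*, in Phase space analysis of partial differential equations, vol. II, Scuola Normale Superiore, Pisa (2004).

[25] J. Viola, *The elliptic evolution of non-self-adjoint degree-2 Hamiltonians*, arXiv:1701.00801.

[26] M. Zworski, *Semiclassical analysis*, Amer. Math. Soc. (2012).
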